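# Biased-ladder order in bosonic flux ladders with a synthetic dimension: A proof at strong coupling and arbitrarily weak rung hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-leg bosonic flux ladders with SU(2)-symmetric interactions show a Mott insulator that spontaneously favors one leg. In this paper, the existence of this biased-ladder phase is proved for the full Bose-Hubbard model at one boson per rung. For every flux that is not a multiple of $\pi$ and all sufficiently large $U/J$, the phase occupies a whole interval $0<J_\perp\le cJ^2/U$ of rung hopping strengths. The ground state is an exponentially degenerate doublet, protected by a gap of at least order $J_\perp^2U/J^2$ and a charge gap of at least $U/4$. The leg-population imbalance tends to one as $J_\perp\to0$. Since the ladder is in the Meissner phase for $J_\perp\ge CJ^2/U$, the biased-ladder phase ends on the scale $J^2/U$. No bosonic cutoff or truncated effective model is used.

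## I. INTRODUCTION

Raman coupling of two internal atomic states turns a one-dimensional lattice gas into a two-leg ladder in a magnetic field [1,2]. Strongly interacting flux ladders have recently become experimentally accessible [3]. Besides Meissner and vortex phases [4], they can host a biased-ladder phase, in which the two legs acquire different populations [5–7].

Buser *et al.* [8] studied the SU(2)-symmetric ladder relevant to $^{41}$K with the density-matrix renormalization group. At one boson per rung, they found a biased-ladder Mott insulator next to a Meissner Mott insulator. Their phase diagram covers the flux $\phi/(2\pi)=1064/769$, the window $2\le U/J\le8$, $0.2\le J_\perp/J\le0.7$, and up to 80 rungs.

Finite-size data in this window do not decide whether the order survives at large $U$, or whether it requires a minimal rung hopping. Both questions are delicate. At $J_\perp=0$ the spin sector is a gapless isotropic ferromagnet, so the perturbation must create the very gap that stabilizes the order.

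In this paper, we first prove that the biased-ladder Mott insulator exists in the thermodynamic limit for every flux $\phi\notin\pi\mathbb Z$ and all large $U/J$. Second, we show that it sets in at arbitrarily small $J_\perp$, with almost complete polarization. Third, we determine the scale on which it gives way to the Meissner phase. Table I summarizes the results.

| Phase | Rung hopping | Ground state | Imbalance $\Delta_m$ | Charge gap $\Delta\mu$ |
|---|---|---|---|---|
| Biased ladder | $0<J_\perp\le cJ^2/U$ | doublet | $\to1$ as $J_\perp\to0$ | $\ge U/4$ |
| Meissner | $J_\perp\ge CJ^2/U$ | unique | $0$ | $>0$ |

*TABLE I. Phases established at one boson per rung and large $U/J$.*

Section II defines the model and Sec. III introduces the analytical tools. Section IV reviews related work. The theorems are stated and proved in Sec. V, and Sec. VI gives a summary.

## II. SYNTHETIC FLUX-LADDER MODEL

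### A. Hamiltonian

We consider the model of Ref. [8] with $U_\uparrow=U_\downarrow=V=U$ on a ring of $L$ rungs. In the translation-invariant leg gauge,

$$
\begin{aligned}
H={}&-J\sum_r\big(e^{-i\phi/2}a^\dagger_{r,\uparrow}a_{r+1,\uparrow}+e^{i\phi/2}a^\dagger_{r,\downarrow}a_{r+1,\downarrow}+\text{h.c.}\big)\\
&-J_\perp\sum_r\big(a^\dagger_{r,\uparrow}a_{r,\downarrow}+\text{h.c.}\big)+\frac U2\sum_r n_r(n_r-1),
\end{aligned}\tag{1}
$$

with $n_r=n_{r,\uparrow}+n_{r,\downarrow}$. Each rung carries a spin $\mathbf S_r$, with $S_r^+=a^\dagger_{r,\uparrow}a_{r,\downarrow}$.

On any interval, the phases can be moved to the rungs, and all local operators below are written in this rung gauge. After subtracting $U(N-L)/2$, where $N$ is the particle number, we have $H=H_U+T+H_\perp$ with

$$
H_U=\frac U2\sum_r d_r,\qquad d_r=(n_r-1)^2,\qquad H_\perp=-J_\perp\sum_r\big(e^{ir\phi}S_r^-+\text{h.c.}\big).
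$$

The leg hopping $T=\sum_rT_r$ and $H_U$ are SU(2) invariant, while $H_\perp$ is a spiral field. We abbreviate

$$
\eta=J/U,\qquad K=4J^2/U,\qquad \varepsilon=J_\perp/K,\qquad \omega=K(1-\cos\phi).
$$

In both gauges, $H$ commutes with the antiunitary operator $\Theta$ that combines leg exchange with complex conjugation. It reverses $S^z_r$ and preserves $S_r^x$ and $S_r^y$.

### B. Observables of interest

The order parameter $M=N_\uparrow-N_\downarrow$ is odd under $\Theta$. Let $E_0\le E_1\le E_2$ be the lowest energies at $N=L$. The charge gap is $\Delta\mu=\epsilon_{L+1}+\epsilon_{L-1}-2\epsilon_L$, where $\epsilon_N$ is the ground-state energy with $N$ particles.

## III. ANALYTICAL METHODS

Readers interested only in the results can proceed to Sec. V A. Throughout, $c$ and $C$ are positive constants depending only on $\phi$, and $\eta$ and $\varepsilon$ are sufficiently small.

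### A. Interactions and norms

For an interval $X$, let $Q_X$ project onto one boson on each rung, and let $P_X\le Q_X$ project further onto maximal total spin. The range of $P_X$ is spanned by the states $|\mathbf u\rangle$ in which all spins point along a unit vector $\mathbf u$. Let $\Pi_r$ be the singlet projector $Q-P$ of the bond $(r,r+1)$, and define

$$
H_*=H_U+K\sum_r\Pi_r,\qquad m_X=K+H_{U,X}.
$$

A subscript $X$ on a Hamiltonian selects the terms supported in $X$. The open Heisenberg ferromagnet has the gap $K[1-\cos(\pi/|X|)]$ [9]. Therefore,

$$
m_X(1-P_X)\le2|X|^2H_{*,X}.\tag{2}
$$

An *interaction* $\Phi$ is a family of Hermitian operators $\Phi_X$ that conserve the particle number, commute with $\Theta$, and are translation invariant in the leg gauge. A *generator* $A$ is an anti-Hermitian family with the same properties. We set

$$
\|\Phi_X\|_m=\|m_X^{-1/2}\Phi_Xm_X^{-1/2}\|,\qquad \|A_X\|_m=\max\big\{\|A_X\|,\|m_X^{1/2}A_Xm_X^{-1/2}\|\big\}.
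$$

Further, $\|\Phi\|_\kappa=\sum_Xe^{\kappa|X|}\|\Phi_X\|_m$, summed over one interval of each length, and likewise for $A$. The norm $\|\Phi\|'_\kappa$ contains an additional factor $|X|$. We only use $6\le\kappa\le10$.

Neither local norm increases when $X$ is enlarged, and $\|[\Phi_X,A_Y]\|_m\le2\|\Phi_X\|_m\|A_Y\|_m$ on $X\cup Y$. A $k$-fold commutator of intervals with total length $l$ has at most $l^k$ placements. Since $l^k/k!\le e^{\Delta l}/\Delta^k$,

$$
\frac1{k!}\|\mathrm{ad}_A^k\Phi\|_{\kappa-\Delta}\le\Big(\frac{2\|A\|_\kappa}{\Delta}\Big)^k\|\Phi\|_\kappa.\tag{3}
$$

This controls the series for $e^{-A}\Phi e^A$. We write $\Phi\simeq\Phi'$ if the two total operators differ by a constant.

A family is *scalar* if its terms are SU(2) invariant. It is *vector* if its terms have the form $O\pm O^\dagger$, where $O$ lowers the total $S^z_X$ by one and commutes with $S_X^-$. An interaction is *frustration free* if $\Phi_XP_X=0$. In that case, Eq. (2) gives

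$$
\pm\Phi_X\le2|X|^2\|\Phi_X\|_mH_{*,X}.\tag{4}
$$

### B. Elimination of charge excitations

**Lemma 1.** Let $F$ be scalar and frustration free with $\|F\|'_\kappa=O(\eta)$, and let $\mathcal V$ be scalar or vector. There is a generator $A$ of the same type as $\mathcal V$, and linear in it, such that

$$
\mathcal V+[H_*+F,A]=\mathcal V'+\mathcal E,\qquad(1-Q_X)\mathcal V'_XP_X=0.
$$

Moreover, $\|A\|_\kappa\le C\|\mathcal V\|_\kappa$, $\|\mathcal V'_X\|_m\le C|X|\|\mathcal V_X\|_m$, and $\|\mathcal E\|_\kappa\le C\eta\|\mathcal V\|_\kappa$.

*Proof.* Fix $X$ and put $h=H_{*,X}+\sum_{Y\subset X}F_Y$. Then $hP=0$, and $h\ge H_{*,X}/2$ by Eq. (4). Let $G$ be the inverse of the compression of $h$ to the range of $1-Q$. On this range $m\le4h$, so $\|m^{1/2}Gm^{1/2}\|\le4$. Define

$$
A_X=P\mathcal V_XG-G\mathcal V_XP.
$$

We have $m=K$ on the range of $P$ and $m\ge U/2$ on that of $1-Q$. Hence $\|A_X\|_m\le C\|\mathcal V_X\|_m$ and $\|A_X\|\le C\eta\|\mathcal V_X\|_m$.

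Set $\mathcal V'_X=\mathcal V_X+[h,A_X]=\mathcal V_X-(hG\mathcal V_XP+\text{h.c.})$. The claims on $\mathcal V'$ follow because $(1-Q)hG=1-Q$, while $QhG$ involves only the $F_Y$.

The remainder $\mathcal E$ consists of commutators of $A_X$ with terms that overlap $X$ without lying in it. There are two exchange bonds, each giving a local norm of at most $2\|A_X\|$, and at most $2|Y|$ translates of each $F_Y$. ∎

## IV. KNOWN RESULTS ON THE BIASED-LADDER PHASE

The phase was proposed at the mean-field level by Wei and Mueller [5]. It was subsequently studied by effective field theory [6] and by numerical methods [7,8]. Later treatments include a mapping to frustrated magnets at strong rung coupling [10] and cluster mean-field calculations [11].

The superexchange description of two-component Mott insulators is standard [12]. Zhang, Ke, and Lee [13] derived the second-order spin chain for the present ladder and found field-induced order numerically. Pixley *et al.* [14] described, numerically and classically, the axial ferromagnetism of a spin-1 chain in a helical field. The physical mechanism used below is thus known. We are not aware of a previous proof of the order, even for the effective spin-1/2 chain.

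Rigorous stability theories [15–17] start from a gapped Hamiltonian, which is not available at $J_\perp=0$. We borrow several of their techniques:

- Lemma 1 adapts the local block diagonalization of Ref. [18].
- Section V E combines Yarotsky's use of the Schwarz lemma [15] with exponential weights of Combes-Thomas and Davies type [19].
- Section V F is a Pirogov-Sinai argument [16,20].

The additional ingredient is a coarse graining on the diffusive length of a domain wall. It remains controlled as the induced anisotropy tends to zero.

## V. ZERO-TEMPERATURE PHASE DIAGRAM

### A. Overview

**Theorem 1 (biased-ladder Mott insulator).** Fix $\phi\notin\pi\mathbb Z$. There are $\eta_0,\varepsilon_0>0$ such that for

$$
0<J/U\le\eta_0,\qquad0<J_\perp\le\varepsilon_0K,
$$

and all sufficiently large $L$, the following holds at $N=L$.

(a) The splitting $E_1-E_0$ is exponentially small in $L$, and $E_2-E_1\ge cJ_\perp^2U/J^2$.

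(b) Compressed to the two lowest states, $M/L$ has eigenvalues $\pm\Delta_m$ with $\Delta_m\ge1-C\varepsilon^{1/800}$. In particular, every ground state has long-range order, $\langle M^2\rangle\ge\Delta_m^2L^2$.

(c) The charge gap satisfies $\Delta\mu\ge U/4$.

The exponent in (b) has not been optimized. At the excluded fluxes the field in $H_\perp$ is collinear, and $\Theta$ is accompanied by a continuous spin symmetry.

The complementary regime is a direct application of Ref. [15].

**Theorem 2 (Meissner Mott insulator).** For small $J/U$ and $J_\perp\ge CK$, the ground state at $N=L$ is unique. It has neutral and charge gaps uniform in $L$, vanishing imbalance, uniform leg currents, and vanishing rung currents.

Sections V B–V D transform $H$ into a weakly anisotropic ferromagnet with a controlled remainder. Sections V E–V G prove that its order survives. Section V H proves Theorem 2.

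### B. Decoupled legs

As $J_\perp$ may be smaller than any power of $\eta$, no fixed order of the strong-coupling expansion suffices.

**Lemma 2.** There is a finite product $W_0$ of exponentials of scalar generators such that

$$
W_0^\dagger HW_0\simeq H_*+F+\mathcal V+O(\varepsilon^3)
$$

in the norm $\|\cdot\|_9$. Here $F$ is scalar and frustration free with $\|F\|'_9\le C\eta$, and $\mathcal V$ is vector with $\|\mathcal V-H_\perp\|_9\le C\eta\varepsilon$.

*Proof.* With $Q$ the projector of the bond, split $T_r=T_r^{\rm o}+T_r^{\rm c}$, where $T_r^{\rm c}=(1-Q)T_r(1-Q)$. The generator

$$
A_r=[QT_r(1-Q)-(1-Q)T_rQ]/U
$$

satisfies $[H_U,A]=-T^{\rm o}$. Temporarily replace $K$ by $U$ in the definition of $m_X$. Then $T$ and $A$ are $O(\eta)$, and

$$
e^{-A}(H_U+T)e^A=H_U+T^{\rm c}+[T^{\rm c}+\tfrac12T^{\rm o},A]+O(\eta^3).
$$

Restoring $K$ multiplies the norm of a term $\Phi_X$ by at most $O(\eta^{-2})$. The factor is $O(\eta^{-1})$ if $Q\Phi_XQ=0$, and $O(1)$ if $\Phi_XQ=0$. The only nonzero $Q$-$Q$ block of the commutator is

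$$
-QT_r^2Q/U=K\Pi_r-KQ.
$$

Thus the result is $\simeq H_*+\mathcal V_0$, with $\mathcal V_0$ scalar and $\|\mathcal V_0\|_{10}\le C_0\eta$. The same conjugation changes $H_\perp$ by $O(\eta\varepsilon)$.

We now iterate, with $\kappa_j=9+1/(j+1)$, $\Delta_j=\kappa_j-\kappa_{j+1}$, and $F_0=0$. Given $H_*+F_j+\mathcal V_j$, conjugate with the generator of Lemma 1. The states of maximal spin in the range of $Q_X$ form a single multiplet. Hence $\mathcal V'_X$ is a constant plus a frustration-free term, and we add the latter to $F_j$. By Eq. (3),

$$
\begin{aligned}
\|F_{j+1}-F_j\|'_{\kappa_{j+1}}&\le C\Delta_j^{-2}\|\mathcal V_j\|_{\kappa_j},\\
\|\mathcal V_{j+1}\|_{\kappa_{j+1}}&\le C\big(\eta+\Delta_j^{-2}\|\mathcal V_j\|_{\kappa_j}\big)\|\mathcal V_j\|_{\kappa_j}.
\end{aligned}
$$

Induction gives $\|\mathcal V_j\|_{\kappa_j}\le C_0\eta2^{-j}$ and $\|F_j\|'_{\kappa_j}\le C\eta$. We stop once $\|\mathcal V_j\|_{\kappa_j}\le\varepsilon^3$. The vector term changes in total by a relative amount $C\eta\sum_j2^{-j}/\Delta_j=O(\eta)$. ∎

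### C. Turning on the rung hopping

Call a bond a *defect* unless its two rungs are in the state $|\!\uparrow\uparrow\rangle$ or $|\!\downarrow\downarrow\rangle$. Let $q_r$ project onto a defect at $(r,r+1)$, and $q_X$ onto at least one defect in $X$. We write $\tilde{\mathbf S}_r=Q_r\mathbf S_r$.

**Lemma 3.** There is a vector generator $A$ with $\|A\|_8\le C\varepsilon$ such that $W=W_0e^A$ gives

$$
W^\dagger HW\simeq H_*+F+\delta\sum_rq_r+\Phi_1+\Phi_2+\Phi_3,\qquad\delta=\frac{J_\perp^2}{\omega}[1+O(\eta)].\tag{5}
$$

Here $\|\Phi_j\|_6\le C\varepsilon^j$, $\Phi_1$ is frustration free, and $P_X\Phi_{2,X}P_X=0$.

*Proof. First order.* Consider a vector term $\mathcal V'_X=O+O^\dagger$ with $(1-Q)\mathcal V'_XP=0$. On the all-up state, $O$ acts as $\sum_r\beta_r\tilde S_r^-$ with $\sum_r|\beta_r|^2\le K^2\|\mathcal V'_X\|_m^2$.

The difference $O-\sum_r\beta_r\tilde S^-_r$ commutes with $S_X^-$ and annihilates the all-up state, so it annihilates the range of $P$. By $\Theta$ symmetry, so does its adjoint. Summing over translates gives, for some complex $\beta$,

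$$
\mathcal V'\simeq Y(\beta)+\text{frustration free},\qquad Y(\beta)=\sum_r\big(\beta e^{ir\phi}\tilde S_r^-+\text{h.c.}\big).\tag{6}
$$

Summation by parts yields $Y(\beta)=\sum_rY_r$, and we define a generator by

$$
Y_r=\frac{\beta e^{ir\phi}}{1-e^{-i\phi}}(\tilde S_r^--\tilde S_{r+1}^-)+\text{h.c.},\qquad A_r(\beta)=-\frac{[\Pi_r,Y_r]}{\omega}.
$$

Since $Y_r$ maps triplets to the singlet, $A_r(\beta)P=-Y_rP/\omega$. Acting on the all-up state, $Y(\beta)$ creates a magnon whose energy under $H_*$ is $\omega$. Applying Eq. (6) to $[H_*,A(\beta)]$ therefore gives $-Y(\beta)$ plus a frustration-free interaction.

Now apply Lemma 1 to $\mathcal V$, then Eq. (6), and add $A(\beta)$ to the generator. This leaves a frustration-free part, whose $\|\cdot\|_7$ norm is at most $C\|\mathcal V\|_8$. It also leaves the vector interaction $\mathcal E+[F,A(\beta)]$, whose $\|\cdot\|_8$ norm is at most $C\eta\|\mathcal V\|_8$.

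The procedure is linear, so repeating it gives a convergent geometric series. We obtain $A=A(-J_\perp)+O(\eta\varepsilon)$ with

$$
\mathcal V+[H_*+F,A]\simeq\Phi_1.
$$

*Second order.* The second-order term of the conjugated Hamiltonian is $\Psi=\frac12[\mathcal V+\Phi_1,A]$. All higher terms go into $\Phi_3$.

As $\Psi_X$ is bilinear in vector operators, $\langle\mathbf u|\Psi_X|\mathbf u\rangle$ is a polynomial of degree at most two in $\mathbf u$. It is even in $u_z$ by $\Theta$ symmetry, and contains only the azimuthal harmonics $0$ and $\pm2$. Coherent-state expectation values determine the block $P\Psi_XP$. For a bond $(r,r+1)$ in $X$, it follows that

$$
P\Psi_XP=P\big[c_0+c_1q_r+(c_2\tilde S_r^-\tilde S_{r+1}^-+\text{h.c.})\big]P,\qquad|c_i|\le CK\|\Psi_X\|_m.
$$

The $c_2$ terms add up to a multiple of

$$
\sum_re^{2ir\phi}\tilde S_r^-\tilde S_{r+1}^-=\frac1{1-e^{-2i\phi}}\sum_re^{2ir\phi}\big(\tilde S_r^-\tilde S_{r+1}^--\tilde S_{r+1}^-\tilde S_{r+2}^-\big)
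$$

and its adjoint. This step uses $\phi\notin\pi\mathbb Z$. Each term on the right has a vanishing $P$-$P$ block. Hence $\Psi\simeq\delta\sum_rq_r+\Phi_2$, where $\delta$ is the sum of the $c_1$ per rung.

It remains to evaluate $\delta$. The commutator $[\Phi_1,A]$ has no $P$-$P$ block. Up to a relative error $O(\eta)$, we may thus use $\frac12[H_\perp,A(-J_\perp)]$.

In the state $|\mathbf u\rangle$, $H_\perp$ flips spin $r$ with squared amplitude $J_\perp^2[1-(\mathbf e_r\cdot\mathbf u)^2]$, where $\mathbf e_r=(\cos r\phi,\sin r\phi,0)$. The flip amplitude of $A(-J_\perp)$ is $-1/\omega$ times that of $H_\perp$. The azimuthal average of the energy per rung is therefore

$$
-\frac{J_\perp^2}{\omega}\Big(1-\frac{1-u_z^2}2\Big).
$$

Since $\langle\mathbf u|q_r|\mathbf u\rangle=(1-u_z^2)/2$, Eq. (5) follows. ∎

### D. Normal form on the ring

On the ring, we keep only the generator terms with $|X|\le L/2$. The mismatch at each step comes from intervals of total length above $L/2$, so it is $O(Le^{-3L})$ relative to $m_{\rm ring}$. Later conjugations enlarge it by at most $\exp(2L\sum\|A\|_6)\le e^{L/2}$. Equation (5) thus holds on the ring, with only the terms $|X|\le L/2$, up to a remainder bounded by $O(e^{-2L})\,m_{\rm ring}$. The prefactor does not depend on $L$.

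**Lemma 4.** Let $\mu\in[3U/8,5U/8]$, $\Lambda=C/\varepsilon^2$, and $R=\ln\Lambda$. For large $L$, and up to a constant, $W^\dagger(H-\mu N)W$ equals

$$
H'=H^0+\sum_Xv_X,\qquad H^0=D+\sum_{|X|\le R}f_X.
$$

All terms conserve $N$ and commute with $\Theta$, and they satisfy:

(i) $D=\sum_rD_r$, where the bond term $D_r\ge\delta q_r$ is diagonal in the occupation basis and vanishes unless the bond is a defect.

(ii) $0\le f_X\le\Lambda D_X$.

(iii) $\pm v_X\le e^{-|X|}\big(\Lambda^{-1/8}H^0_X+\Lambda^{-3/4}\delta\big)$.

*Proof.* With $\nu=U/2-\mu$, define

$$
\begin{aligned}
D_r&=\delta q_r+\tfrac U8(d_r+d_{r+1})+\tfrac\nu2(n_r+n_{r+1}-2),\\
b_r&=\tfrac U8(d_r+d_{r+1})+K\Pi_r.
\end{aligned}
$$

Their sum over $r$ is $H_*+\delta\sum_rq_r+\nu(N-L)$. Since $|n_r-1|\le d_r$, we have $D_r\ge\delta q_r+U(d_r+d_{r+1})/16$.

Regard one-rung terms as bond terms, and let $b_X\ge H_{*,X}/4$ be the sum of the $b_r$ in $X$. For $|X|\le R$, put

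$$
f_X=F_X+8|X|^2\|F_X\|_mb_X,
$$

which is nonnegative by Eq. (4). This uses a fraction $O(\eta)$ of each $b_r$, and we add the rest to the $f$ of that bond. As $\delta$ is of order $\varepsilon^2K$, (ii) holds. Moreover, $H_X^0\ge H_{*,X}/8$.

The remaining local terms form the $v_X$. In every normalized state they obey

$$
|\langle v_X\rangle|\le C\varepsilon e^{-|X|}\big(\langle H_X^0\rangle+\sqrt{\delta\langle H_X^0\rangle}\big).\tag{7}
$$

For $\Phi_1$, and for $F_X$ with $|X|>R$, this follows from Eq. (4). For $\Phi_2$, decompose the state with $P_X$ and use Eq. (2).

For $\Phi_3$, first enlarge $X$ by one rung. The matrix element between the two fully polarized states then vanishes. The two diagonal elements agree by $\Theta$ symmetry and can be subtracted. Decomposing the state with $q_X$ and using $m_Xq_X\le C\Lambda D_X$ gives Eq. (7).

Young's inequality turns Eq. (7) into (iii). The ring remainder is one more term $v_X$, with $X$ the whole ring. ∎

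### E. Coarse graining

In this subsection and the next, we set $\delta=1$ and take $\Lambda$ large. Define

$$
\ell=\lceil\Lambda^{11/20}\rceil,\qquad t=24R,\qquad\theta=3R/\ell,\qquad\tau=\Lambda^{-1/1600}.
$$

Divide the ring into $B$ blocks with lengths between $\ell$ and $2\ell$, and let $\mathcal T=e^{-tH'}$.

**Lemma 5.** The operator $\mathcal T$ is a sum over labelings of the blocks by $+$, $-$, and $*$, in which $+$ and $-$ are never adjacent. Each summand is a tensor product:

- A block labeled $\pm$ carries the projector onto its all-up or all-down state.
- A maximal run $\mathcal B$ of $*$ blocks carries an operator of norm at most $\tau^{|\mathcal B|}$, which depends only on the run and the two adjacent labels.

Reversing all signs conjugates the summand by $\Theta$.

*Proof. Expansion.* For an arc $I$ of blocks, let $v_I$ be the sum of the $v_X$ that meet exactly these blocks. We expand $\mathcal T$ in three steps.

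1. Use inclusion-exclusion in the $v_I$. A term is indexed by a set $\mathcal S$ of arcs.
2. For a cut $y$ between two blocks, let $g_y\ge0$ be the sum of the $f_X$ straddling it. Keep $g_y$ if both blocks belong to one arc of $\mathcal S$. Use inclusion-exclusion in all other $g_y$, and call the selected cuts *active*.
3. Decompose the initial state according to its *marked* blocks, which are those touched by a defect bond.

Label a block $*$ if it is covered by $\mathcal S$, adjacent to an active cut, or marked. Every other block starts fully polarized and stays so. Indeed, its internal $f_X$ annihilate it, and only the diagonal operator $D$ couples it to its neighbors. The sum at fixed labels therefore factorizes over runs, and it is covariant under $\Theta$.

*Choice of centers.* Fix a run, with its neighbors frozen, and fix $\mathcal S$, the active cuts, and the marks within it. Let $\mathcal S$ cover $u$ blocks.

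Among the blocks of the run at distance at least 10 from $\mathcal S$, choose a maximal set with mutual distances at least 20. Its size $N_c$ satisfies

$$
|\mathcal B|\le39(u+N_c).\tag{8}
$$

For a bond $y$, let the diagonal operator $\rho_y$ be the distance from $y$ to the nearest defect touching the run. To each chosen block we assign a center $y$ and a weight $w_y(t')$, where $0\le t'\le t$.

(a) Suppose that the block or one of its neighbors is marked. Take for $y$ its left boundary, so that initially $\rho_y\le5\ell$. Set

$$
w_y=3R\,t'/t+(1-t'/t)\,\theta\min\{(\rho_y-5\ell)_+,\ell\}.
$$

(b) Otherwise, the block is adjacent to an active cut $y$, and initially $\rho_y\ge\ell$. Introduce an auxiliary two-level system, and replace $g_y$ by $g_y\otimes E$ with $E=|1\rangle\langle1|+|1\rangle\langle0|$. We have $E^2=E$, $\langle1|E|0\rangle=1$, and $\langle1|(1-E)|0\rangle=-1$. Hence the $0\to1$ matrix element of the evolution is exactly the inclusion-exclusion difference for this cut. Set

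$$
w_y=\begin{cases}\theta\min\{(\ell-\rho_y)_+,\ell-R\}&\text{in level }0,\\ \theta(\ell-R)-R&\text{in level }1.\end{cases}
$$

In both cases $w_y$ vanishes on the initial state and is at least $R$ on the final one. It depends only on bonds within $6\ell$ of $y$. These windows are well separated from each other and from $\mathcal S$.

*Weighted estimate.* Write out the remaining inclusion-exclusion sums. Replace $v_I$ by $z_Iv_I$, with complex $|z_I|\le\Lambda^{|I|/20}$. Let $\mathbf H$ be any of the resulting Hamiltonians and $w=\sum_yw_y$. We claim that

$$
\mathrm{Re}\,(e^w\mathbf He^{-w})-\partial_{t'}w\ge-u/t.\tag{9}
$$

There are four contributions to control.

First, the $v_I$ commute with $w$. For $|I|\ge3$, the contributing intervals have $|X|\ge|I|\ell/3$. Thus $|z_I|\le\Lambda^{1/10}e^{|X|/2}$ in all cases. By (iii), the real part of the sum of the $z_Iv_I$ is at least

$$
-C\Lambda^{-1/40}H^0_{\mathcal S}-C\Lambda^{-1/10}u.
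$$

Here $H^0_{\mathcal S}$ collects the terms of $H^0$ lying inside an arc of $\mathcal S$, all of which are present in $\mathbf H$.

Second, by (ii), $f_X=D_X^{1/2}\hat fD_X^{1/2}$ with $\|\hat f\|\le\Lambda$, and $\hat f$ acts within the range of $q_X$. For a fixed configuration outside $X$, $w$ varies on this range by at most $2\theta R$. Only even commutators contribute to the real part, so

$$
\mathrm{Re}\,(e^wf_Xe^{-w})\ge f_X-\Lambda[\cosh(2\theta R)-1]D_X.
$$

Summed over $X$, the error is at most $C\Lambda\theta^2R^4D=o(1)D$.

Third, at a center of type (b), $g_y$ acts only where $\rho_y\le R$. The weight therefore multiplies its off-diagonal part by $1/\Lambda$. The real part is at least $-g_y/(4\Lambda^2)$, and these bounds sum to at least $-R^2D/\Lambda$.

Fourth, at a center of type (a), $\partial_{t'}w_y$ is at most $1/8$ and vanishes unless the window contains a defect. Hence $\partial_{t'}w\le D/8$.

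For large $\Lambda$, the positive terms $D$ and $f_X$ absorb all operator errors, which proves Eq. (9). Differentiating $\|e^{w(t')}e^{-t'\mathbf H}\psi\|^2$ then bounds the relevant block of $e^{-t\mathbf H}$ by $e^u\Lambda^{-N_c}$.

*Summation.* The alternating sum over subsets of $\mathcal S$ is analytic in the $z_I$ and vanishes whenever one $z_I$ is zero. At $z_I=1$, the Schwarz lemma therefore supplies a factor $\prod_{I\in\mathcal S}2\Lambda^{-|I|/20}$.

We extract $\Lambda^{-u/40}$ from this product. What remains sums over $\mathcal S$ to at most $\exp(\sum_I2\Lambda^{-|I|/40})\le2^{|\mathcal B|}$. The sums over marks and cuts cost $C^{|\mathcal B|}$. By Eq. (8), the total is at most $(C\Lambda^{-1/1560})^{|\mathcal B|}\le\tau^{|\mathcal B|}$. ∎

### F. Ground-state doublet

Let $\Omega_\pm$ denote the two fully polarized states.

**Lemma 6.** For large $B$, the two lowest levels of $H'$ in Fock space have $N=L$ and a splitting exponentially small in $B$. They are separated from the rest of the spectrum by at least $c$. In a suitable orthonormal basis of this doublet, $2\tilde S_r^z=\mathrm{diag}(1,-1)+O(\tau)$ for every $r$.

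*Proof. Contours.* By Lemma 5, $\mathcal T^k$ is a sum over labelings of a cylinder with $B\times k$ cells. We take $B\le k\le2B$. A *contour* $\gamma$ is a connected set of $*$ cells, with diagonal contact included, together with the adjacent signs. It is *large* if its diameter is at least $B/4$.

A contour that is not large and avoids the first and last rows is closed off by product states. It contributes a number $\varrho(\gamma)$ with $|\varrho(\gamma)|\le\tau^{|\gamma|}$. Reversing the signs conjugates this number. Consequently, the sums $Z_\pm$ over such contours in a region with boundary sign $\pm$ are complex conjugates.

As usual [20], $Z_s$ is the partition function of a polymer gas. The weight of $\gamma$ is $\varrho(\gamma)Z_{-s}/Z_s$, with the ratio evaluated on the part of its interior that has sign $-s$. This ratio has modulus one whenever $Z_s\ne0$.

For weights bounded by $\tau^{|\gamma|}$ with small $\tau$, the Kotecký-Preiss theorem [21] gives a nonzero partition function and a convergent cluster expansion. By induction on the size of the region, $\ln Z_s=\sum_{\mathcal C}\chi_s(\mathcal C)$, with $\chi_-=\overline{\chi_+}$ and

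$$
\sum_{\mathcal C}|\chi_s(\mathcal C)|\,\tau^{-|\mathcal C|/2}\le1.\tag{10}
$$

The sum in Eq. (10) runs over clusters that touch or enclose any given cell, and $|\mathcal C|$ is their total size. Let $\mathcal Z=\exp\sum\mathrm{Re}\,\chi_+$, summed over all clusters in the cylinder.

For a given labeling, let $\Gamma$ consist of the contours that are large or meet the first or last row. No other contour can enclose one of these. Summing over the others gives

$$
\mathcal T^k=\sum_\Gamma Z(\Gamma)\,\mathcal T_\Gamma,\qquad\|\mathcal T_\Gamma\|\le\tau^{|\Gamma|},\qquad|Z(\Gamma)|\le\mathcal Ze^{|\Gamma|+1}.\tag{11}
$$

Here $\mathcal T_\Gamma$ is the operator of the labeling with only the contours $\Gamma$. The logarithm of $Z(\Gamma)$ is the sum of $\chi_\pm$ over clusters avoiding $\Gamma$, each with the sign of its surroundings. The last bound holds because $\mathrm{Re}\,\chi_\pm$ does not depend on that sign.

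*Three estimates.* Put $\zeta=\tau^{B/10}$, and let $\mathcal Z_k$ be the value of $\mathcal Z$ for $k+2$ rows. It differs from the value for $k$ rows by a factor $e^{O(B\sqrt\tau)}$.

At most $C^n$ contours of size $n$ contain or enclose a given cell. Terms with a large contour therefore contribute at most $\mathcal ZkB(C\tau)^{B/4}e^{C\tau B}\le\zeta\mathcal Z_k$.

In all other terms, the middle row of $\Gamma$ has a uniform sign $s$, so $\mathcal T_\Gamma$ factors through $|\Omega_s\rangle\langle\Omega_s|$. A cluster of size below $B/4$ cannot be affected by both ends of the cylinder. By Eq. (10), $Z(\Gamma)$ factorizes into contributions of the two ends, up to a relative error $O(kB\tau^{B/8})$. Summing over both ends gives

$$
\mathcal T^k=(\text{operator of rank}\le2)+O(\zeta\mathcal Z_k).\tag{12}
$$

Matrix elements between the $\Omega_s$ correspond to adding a uniform row at each end. Opposite signs then require a large contour, and diagonal elements are positive. Thus

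$$
\langle\Omega_s|\mathcal T^k|\Omega_{s'}\rangle=\mathcal Z_k[\delta_{ss'}+O(\zeta)].\tag{13}
$$

Finally, insert the diagonal operator $1-2s\tilde S_r^z$ in the middle of $\langle\Omega_s|\mathcal T^{2B}|\Omega_s\rangle$. Add to $\Gamma$ the contours that contain or enclose the cell of the insertion. The bounds in Eq. (11) persist up to a factor of two. The term with empty $\Gamma$ vanishes, and the others sum to $O(\tau)\mathcal Z_{2B}$. Off-diagonal elements again require a large contour. Hence

$$
\langle\Omega_s|\mathcal T^B\,2\tilde S_r^z\,\mathcal T^B|\Omega_{s'}\rangle=\mathcal Z_{2B}[s\delta_{ss'}+O(\tau)].\tag{14}
$$

*Spectrum.* The operator $\mathcal T$ is positive and compact. Let $\lambda_0\ge\lambda_1\ge\dots$ be its eigenvalues. Equations (12) and (13) imply $\lambda_2^k\le C\zeta\mathcal Z_k$ and $\lambda_1^k\ge\mathcal Z_k/2$. The gap above the doublet is therefore at least $\ln(1/\tau)/(11t)$, which is a positive constant.

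Let $x_i\in\mathbb C^2$ contain the overlaps of the $i$th eigenvector with $\Omega_\pm$. By Eq. (13), the matrix with columns $(\lambda_i^k/\mathcal Z_k)^{1/2}x_i$, $i=0,1$, is unitary up to $O(\zeta)$. Thus $\lambda_i^k|x_i|^2=\mathcal Z_k[1+O(\zeta)]$. Comparing $k=B$ with $k=2B$ gives $(\lambda_0/\lambda_1)^B=1+O(\zeta)$.

The vectors $\mathcal T^B\Omega_\pm/\mathcal Z_{2B}^{1/2}$ are orthonormal and lie in the doublet, both up to $O(\zeta^{1/2})$. They have $N=L$, and so does the doublet, because its projector commutes with $N$. Equation (14) gives the last claim. ∎

### G. Charge gap and leg-population imbalance

Restoring the unit $\delta$, which is of order $J_\perp^2U/J^2$, Lemma 6 proves Theorem 1(a).

The lemma applies for every $\mu\in[3U/8,5U/8]$. Thus $\epsilon_{L+1}-\epsilon_L\ge5U/8$ and $\epsilon_{L-1}-\epsilon_L\ge-3U/8$, which proves (c).

For (b), summing (iii) gives

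$$
\pm\sum_Xv_X\le\tfrac12H^0+C\Lambda^{-3/4}\delta L.
$$

With $\Omega_\pm$ as trial states, it follows that $\langle H_U\rangle\le C\langle H^0\rangle\le C\delta L$ in the doublet of $H'$.

The scalar transformation $W_0$ commutes with $M$, so $W^\dagger MW=e^{-A}Me^A$. The estimate (3) does not use $\Theta$ symmetry and applies to $KM$. It yields

$$
\pm(W^\dagger MW-M)\le C\varepsilon(L+H_U/K).
$$

In addition, $|M-2\sum_r\tilde S_r^z|\le2\sum_rd_r$. On the doublet, Lemma 6 therefore gives

$$
W^\dagger MW/L=\mathrm{diag}(1,-1)+O(\tau+\varepsilon),\qquad\tau\le C\varepsilon^{1/800}.
$$

The two eigenvalues are opposite by $\Theta$ symmetry. Projecting $M\psi$ onto the doublet gives the bound on $\langle M^2\rangle$. This completes the proof of Theorem 1. ∎

### H. Meissner phase

We use the following case of Theorem 1 of Ref. [15]. Consider a translation-invariant ring, possibly with infinite-dimensional sites. Let the bond terms $h_r$ be diagonal in a product basis, with a unique zero-energy product state and a gap of at least one. There are $\alpha_0,\beta_0>0$ such that bond perturbations $\varphi_r$ with $\pm\varphi_r\le\alpha_0h_r+\beta_0$ leave the ground state unique and uniformly gapped.

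In the leg gauge, and after a shift of the chemical potential, the on-site part of Eq. (1) is

$$
o_r=\tfrac U2d_r+2J_\perp n_r^{\rm a},
$$

where $n_r^{\rm a}$ counts particles in the antibonding orbital. It has a unique ground state and a gap of at least $\gamma_0=\min\{U/2,2J_\perp\}$.

The hopping satisfies $QT_rQ=0$, $\|T_rQ\|=2J$, and $\pm T_r\le J(n_r+n_{r+1})$. Hence, for any $a>0$,

$$
\pm T_r\le(3J+aU)(d_r+d_{r+1})+K/a.
$$

Take $h_r=(o_r+o_{r+1})/\gamma_0$ and $\varphi_r=2T_r/\gamma_0$. Then

$$
\pm\varphi_r\le4(3\eta+a)h_r+2K/(a\gamma_0).
$$

With $a=\alpha_0/8$, the hypothesis holds for small $\eta$ and $J_\perp\ge CK$.

The ground state in Fock space is thus unique and gapped, and it has $N=L$ by continuity in $J$. Uniqueness implies invariance under $\Theta$ and translations. So the imbalance vanishes and all currents are uniform. The total rung current is the time derivative of $N_\uparrow$ and vanishes in an eigenstate. This proves Theorem 2. ∎

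## VI. SUMMARY

We proved that the SU(2)-symmetric bosonic flux ladder at one boson per rung has a biased-ladder Mott-insulating phase for every $\phi\notin\pi\mathbb Z$, including the flux proposed for $^{41}$K. The phase persists to arbitrarily large $U/J$ and has no threshold in the rung hopping. It is stabilized by the induced anisotropy $\delta\approx J_\perp^2U/[4J^2(1-\cos\phi)]$, and its polarization becomes complete as $J_\perp\to0$.

The order disappears between two constant multiples of $J^2/U$. This scaling is consistent with the transition points reported in Ref. [8], $(U/J,J_\perp/J)\approx(5,0.3)$ and $(3.5,0.5)$, for which $J_\perp U/J^2\approx1.5$ and $1.75$.

The constants $\eta_0$ and $\varepsilon_0$ have not been evaluated, so the theorems do not certify the intermediate couplings simulated there. The superfluid biased-ladder phase and the nature of the transition to the Meissner phase are not addressed by this proof.

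## References

[1] A. Celi *et al.*, Phys. Rev. Lett. **112**, 043001 (2014).

[2] M. Mancini *et al.*, Science **349**, 1510 (2015); B. K. Stuhl *et al.*, Science **349**, 1514 (2015).

[3] A. Impertro *et al.*, Nat. Phys. (2025), arXiv:2412.09481.

[4] E. Orignac and T. Giamarchi, Phys. Rev. B **64**, 144515 (2001).

[5] R. Wei and E. J. Mueller, Phys. Rev. A **89**, 063617 (2014).

[6] S. Uchino and A. Tokuno, Phys. Rev. A **92**, 013625 (2015).

[7] S. Greschner *et al.*, Phys. Rev. A **94**, 063628 (2016).

[8] M. Buser, C. Hubig, U. Schollwöck, L. Tarruell, and F. Heidrich-Meisner, Phys. Rev. A **102**, 053314 (2020).

[9] T. Koma and B. Nachtergaele, Lett. Math. Phys. **40**, 1 (1997).

[10] L. Barbiero, J. Cabedo, M. Lewenstein, L. Tarruell, and A. Celi, Phys. Rev. Research **5**, L042008 (2023).

[11] M. Zhang, Q. Xu, and Z. Lin, arXiv:2606.12159.

[12] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003); L.-M. Duan, E. Demler, and M. D. Lukin, Phys. Rev. Lett. **91**, 090402 (2003).

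[13] L. Zhang, Y. Ke, and C. Lee, arXiv:1908.03300.

[14] J. H. Pixley, W. S. Cole, I. B. Spielman, M. Rizzi, and S. Das Sarma, arXiv:1705.06742.

[15] D. A. Yarotsky, Commun. Math. Phys. **261**, 799 (2006).

[16] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández, and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).

[17] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); B. Nachtergaele, R. Sims, and A. Young, arXiv:2010.15337.

[18] J. Fröhlich and A. Pizzo, arXiv:1812.02457; S. Del Vecchio, J. Fröhlich, A. Pizzo, and S. Rossi, arXiv:1908.07450.

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); E. B. Davies, J. Anal. Math. **58**, 99 (1992).

[20] S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chaps. 5 and 7.

[21] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
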